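\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Isospectral dimers, M\"obius transformations and Miquel dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miquel dynamics change the dimer weights of a periodic circle pattern and conserve its spectral curve. We prove that the spectral curve determines the random height function up to a bounded error. If two periodic dimer models on minimal graphs have the same curve, then every Gibbs measure of one can be coupled with a Gibbs measure of the other so that the heights differ by at most a constant, almost surely and in the whole plane. If the curves differ, then in any coupling of non-frozen phases the heights differ by at least $c\sqrt{\log L}$ in a box of size $L$.

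We also address Affolter's question of how M\"obius transformations act on the dimer statistics of a circle pattern. In polygonal domains, height probabilities are rational functions of bounded degree of the pole. As a result the law of each height moves by an amount that depends neither on the pattern nor on the size of the domain.
\end{abstract}

\maketitle

\section{Introduction}

Miquel dynamics are an evolution of square grid circle patterns due to Kenyon and Ramassamy \cite{Ram}. Affolter \cite{Aff} and Kenyon, Lam, Ramassamy and Russkikh \cite{KLRR} took the distances of circle centers as dimer weights and identified the Miquel move with urban renewal. For periodic patterns the dynamics therefore belong to the integrable system of Goncharov and Kenyon \cite{GK}, whose conserved quantity is the spectral curve. The curve determines the surface tension \cite{KOS} but not the local statistics: a curve of genus $g$ is shared by a $g$-dimensional torus of weights \cite{KO,Fock,BCT}. This leaves open how closely the random surfaces along such a torus are related.

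In Theorem \ref{th:iso} we show that they are the same surface up to a bounded error, and that this property characterizes models with a common curve. The statement concerns all Gibbs measures, translation invariant or not. It does not follow by iterating urban renewal \cite{Propp}. Local moves translate the torus \cite{Fock,BD}, but they reach only countably many of its points, and the bound they give grows with the number of moves.

M\"obius transformations are a second way to change the weights of a circle pattern, and their effect on the statistics is the first open question of \cite{Aff}. Affolter and M\"uhlhoff \cite{AM} have since constructed a different dimer model which is M\"obius invariant. Theorem \ref{th:mob} treats the original weights in polygonal domains, without any periodicity. Its proof also yields a finite volume companion of the first theorem, Theorem \ref{th:fock}.

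Our coupling is built from an interlacing between non-intersecting paths and their duals. This idea is due to Warren \cite{War} and Borodin and Ferrari \cite{BF}, and rests on a construction of Diaconis and Fill \cite{DF}. The versions closest to ours are the inhomogeneous ones in \cite{AOW,Ass}. What we add is that two different points of an isospectral torus can have the same dual.

Section \ref{sec:prelim} fixes notation and lists the results we quote, and section \ref{sec:main} states the theorems. Section \ref{sec:height} reduces the coupling of Gibbs measures to finite volume. We construct the dual model in section \ref{sec:dual} and use it in section \ref{sec:iso} to prove Theorem \ref{th:iso}. The other two theorems are proven in section \ref{sec:poly}. We return to Miquel dynamics in section \ref{sec:miquel} and discuss what remains open in section \ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

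\subsection{Dimer statistics}

Let $G$ be a planar bipartite graph with positive edge weights $\nu$. On a finite graph, the probability of a perfect matching is proportional to the product of its edge weights. A \emph{Gibbs measure} on an infinite graph has these conditional laws in all finite regions. Both notions depend only on the \emph{face weights} $Y_f$, the alternating products of $\nu$ around the faces. Weights with the same face weights are \emph{gauge equivalent}.

Fix a reference matching $M_0$, periodic if $G$ is. The \emph{height function} $h$ of a matching $M$ is defined on faces by
\begin{align}
h(\text{right of }e)-h(\text{left of }e)=1_{e\in M}-1_{e\in M_0},
\end{align}
where $e$ is traversed from white to black. On a finite graph $h$ vanishes on the outer face. On an infinite graph we consider it up to a constant, and as a function on the plane. We write $\osc$ for supremum minus infimum, and $B_R$ for the disk of radius $R$ around the origin.

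\subsection{Periodic dimer models}

Let $G$ and $\nu$ be $\Z^2$-periodic. Let $P(z,w)$ be the characteristic polynomial and $N$ its Newton polygon, which we assume to have interior points. The zero set of $P$ is the \emph{spectral curve}. We assume that $G$ is \emph{minimal} \cite{GK}: its zig-zag paths are not closed and do not cross themselves, and no two of them cross twice in the same direction. The square, hexagonal and square-octagon lattices are minimal.

\begin{definition}
Two periodic models are \emph{isospectral} if $P'(z,w)=cz^aw^bP(xz,yw)$ for some integers $a,b$ and nonzero reals $c,x,y$.
\end{definition}

This is the ambiguity that the face weights leave in $P$. We use the following known facts.

\textbf{(F1)} \cite{GK} Minimal graphs with the same Newton polygon are related by \emph{elementary transformations}, that is, by urban renewal and by contraction or insertion of vertices of degree two. These preserve the spectral curve. They also allow us to make all white vertices trivalent.

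\textbf{(F2)} \cite{ILP,GR} After elementary transformations, two neighbouring parallel zig-zag paths bound a chain of hexagons. Call the edges between consecutive hexagons \emph{rungs}; their endpoints are trivalent. If the rungs have weight one, the weights along the two paths form bidiagonal matrices $A,B$. The \emph{geometric $R$-matrix transformation} replaces these by positive bidiagonal matrices with $A'B'=AB$. It preserves the spectral curve and exchanges the weights of the two paths. Here the weight of a zig-zag path is its alternating product over one period.

\textbf{(F3)} \cite{KO,GK,Fock,BCT} The spectral curve is an irreducible Harnack curve. Its compact normalization $\Sigma$, of genus $g$, has real ovals $A_0,\dots,A_g$. Normalize the holomorphic differentials by their periods along $A_1,\dots,A_g$. The Abel map sends $A_0$ into $\T=(\R/\Z)^g$, and we suppress it in the notation. The theta function $\theta$ is positive on $\T$. Each zig-zag path has an \emph{angle} $\alpha\in A_0$, the point at infinity determined by its direction and its weight. For some $t\in\T$, the weights $\nu$ are gauge equivalent to \emph{Fock's weights}
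\begin{align}\label{eq:fock}
\nu_t(e)=\frac{|E(\alpha,\beta)|}{\theta(t+d(f))\,\theta(t+d(f'))}.
\end{align}
Here $E$ is the prime form, $\alpha\neq\beta$ are the angles of the zig-zag paths through $e$, and $f,f'$ are the faces at $e$. The discrete Abel map $d$ takes values in formal sums of angles. For $e=wb$ it satisfies $\{d(f),d(f')\}=\{d(w)+\alpha,d(w)+\beta\}$ and $d(b)=d(w)+\alpha+\beta$.

\textbf{(F4)} \cite{GK,BCT} The two angles of an edge bound an arc of $A_0$, in such a way that the arcs at each vertex partition $A_0$. Let $J\subset A_0$ be an open arc between two consecutive angles that belong to non-parallel zig-zag paths. The edges whose arc contains $J$ form a periodic perfect matching $M_J$. Its height change is a vertex of $N$, and no other matching of $G/\Z^2$ has this height change.

\textbf{(F5)} (Fay's identity, see \cite{Fock,BCT}.) Let $\alpha_0,\alpha_1,\alpha_2,\xi\in A_0$ be distinct and $x\in\T$. Then one of the three positive numbers
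\begin{align}\label{eq:fay}
c_i=|E(\alpha_j,\alpha_l)E(\alpha_i,\xi)|\;\theta(x+\alpha_i)\,\theta(x+\alpha_j+\alpha_l-\xi),\qquad\{i,j,l\}=\{0,1,2\},
\end{align}
is the sum of the other two.

\textbf{(F6)} \cite{She,KOS}, see also \cite{CKP,Kuc}. For each slope $s$ in the interior of $N$ there is a unique ergodic Gibbs measure. We call it a \emph{non-frozen phase} and put $\bar h=h-\langle s,\cdot\rangle$. The surface tension $\sigma$ is convex, finite on $N$ and infinite elsewhere. It is the Legendre dual of the Ronkin function of $P$. Consider the dimer model in $[0,l]^2$ with boundary values satisfying $\bar h=o(l)$. Then $\bar h(l\,\cdot)/l$ obeys a large deviation principle in the uniform norm, with speed $l^2$ and rate
\begin{align}\label{eq:rate}
I(\varphi)=\int_{[0,1]^2}\big(\sigma(s+\nabla\varphi)-\sigma(s)\big)
\end{align}
on Lipschitz functions $\varphi$ that vanish on the boundary.

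\subsection{Circle patterns and polygons}

A \emph{circle pattern} maps the vertices of $G$ to $\C$ so that the vertices of each face $f$ lie on a circle, with center $c_f$ and radius $r_f$. Adjacent vertices and adjacent centers are required to be distinct. The edge between $f$ and $f'$ has weight $|c_f-c_{f'}|$. The \emph{star-ratio} of $f$ is minus the alternating product of the differences $c_{f'}-c_f$ around $f$. As in \cite{Aff}, the pattern is \emph{Kasteleyn} if all star-ratios are positive. Embedded patterns are Kasteleyn.

\begin{definition}
A \emph{polygon} $H\subset G$ consists of a simple cycle and everything inside it, and is required to have a perfect matching. The vertices incident to an edge of $G$ not in $H$ cut the cycle into paths, each of which lies on a single outer face. We call $H$ a \emph{$2n$-gon} if exactly $2n$ of these paths have odd length.
\end{definition}

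Thus $2n$ counts how often the colour of the vertices with outer edges changes along the boundary. An Aztec diamond of any size is a $4$-gon. A hexagon of any size in the hexagonal lattice is a $6$-gon.

\section{Main theorems}\label{sec:main}

\begin{theorem}\label{th:iso}
Let $(G,\nu)$ and $(G',\nu')$ be periodic dimer models on minimal graphs.
\begin{itemize}
\item[(i)] Suppose that they are isospectral. Then there are a linear function $\kappa$ and a constant $C$ such that every Gibbs measure $\mu$ of $(G,\nu)$ can be coupled with a Gibbs measure $\mu'$ of $(G',\nu')$ so that
\begin{align}\label{eq:bounded}
\osc_{\R^2}(h-h'-\kappa)\le C\qquad\text{almost surely.}
\end{align}
The constant depends only on the two graphs and the curve. If $\mu$ is the non-frozen phase of slope $s$, then $\mu'$ can be taken to be the phase of slope $s-\nabla\kappa$.
\item[(ii)] Suppose that they are not isospectral, and let $\mu,\mu'$ be non-frozen phases. Then there is $c>0$ such that in every coupling
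\begin{align}
\lim_{L\to\infty}\mathbb P\Big(\osc_{[0,L]^2}(\bar h-\bar h')\ge c\sqrt{\log L}\Big)=1.
\end{align}
\end{itemize}
\end{theorem}

In particular, if \eqref{eq:bounded} can be achieved for one pair of non-frozen phases, then it can be achieved for every Gibbs measure.

\begin{theorem}\label{th:mob}
Let $H$ be a $2n$-gon in a Kasteleyn circle pattern. Let $\zeta$ lie outside the circles of all faces that have an edge in $H$. Denote by $\mathbb P_\zeta$ the dimer measure on $H$ for the image of the pattern under a M\"obius transformation with pole $\zeta$, so that $\mathbb P_\infty$ is the original measure.
\begin{itemize}
\item[(i)] For distinct inner faces $f_1,\dots,f_r$ there are polynomials $Q_j(\zeta,\bar\zeta)$, $j\in\Z^r$, of degree at most $n+r-1$ in each variable, such that
\begin{align}
\mathbb P_\zeta\big(h(f_1)=j_1,\dots,h(f_r)=j_r\big)=\frac{Q_j(\zeta,\bar\zeta)}{\sum_iQ_i(\zeta,\bar\zeta)}.
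\end{align}
\item[(ii)] Suppose that $\zeta$ is joined to $\infty$ by $m$ circular arcs or straight pieces that avoid these circles. Then for every face $f$, the laws of $h(f)$ under $\mathbb P_\zeta$ and $\mathbb P_\infty$ can be coupled so that the values differ by at most $2mn$. Their variances differ by at most $mn$.
\end{itemize}
\end{theorem}

For example, take an Aztec diamond in any Kasteleyn pattern, and a pole that is joined to infinity by a ray. Then the law of each height moves by at most $4$ and its variance by at most $2$, although the weights change at every face in general.

\begin{theorem}\label{th:fock}
Let $H$ be a $2n$-gon in a periodic minimal graph and $t,t'\in\T$. For every face $f$, the laws of $h(f)$ for the weights $\nu_t$ and $\nu_{t'}$ can be coupled so that the values differ by at most $ng^2$. Their variances differ by at most $ng^2/2$.
\end{theorem}

The proofs are given at the ends of sections \ref{sec:iso} and \ref{sec:poly}.

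\section{Height models}\label{sec:height}

It is convenient to work with heights only. A \emph{height model} consists of a connected, locally finite, periodic graph of \emph{sites} in the plane, periodic integer bounds $a_{xy}\le h(x)-h(y)\le b_{xy}$ for adjacent sites, and a formal weight $\prod_xY_x^{h(x)}$ with all $Y_x>0$. Its height functions are the integer functions that obey the bounds. We extend them to the plane by the value at a nearest site. A dimer model is a height model whose sites are the faces.

Let $\Lambda$ be a finite set of sites and $\partial\Lambda$ its set of outer neighbours. A random function is \emph{Gibbs in $\Lambda$} if, given its values on $\partial\Lambda$, the admissible extensions to $\Lambda$ have probability proportional to their weight. Height functions modulo constants form a compact space, and being Gibbs in $\Lambda$ is preserved by mixtures and weak limits.

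\begin{definition}
Two height models are \emph{equivalent} if there are $\kappa$ and $C$ such that every Gibbs measure of either model can be coupled with a Gibbs measure of the other as in \eqref{eq:bounded}.
\end{definition}

Gluing couplings shows that this relation is transitive, and the constants add.

\begin{lemma}\label{lem:mono}
If two boundary conditions on $\partial\Lambda$ differ by at most an integer $C$, the corresponding measures in $\Lambda$ can be coupled so that $|h-h'|\le C$.
\end{lemma}
\begin{proof}
Height functions are closed under pointwise maximum and minimum, and replacing a pair by its maximum and minimum preserves the product of the weights. By Holley's inequality, ordered boundary conditions give stochastically ordered measures. For $x\in\Lambda$, the law of $h'(x)$ therefore lies between those of $h(x)-C$ and $h(x)+C$. The quantile coupling realizes both inequalities at once. Add $x$ to the boundary and repeat.
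\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\mathcal A,\mathcal B$ be height models and $C$ an integer. Suppose that for each $R$ there is a finite set $\Lambda$ containing the sites of $\mathcal A$ in $B_R$, with the following property. For each height function $h_0$ of $\mathcal A$ there is a random pair $(h,k)$ such that
\begin{itemize}
\item $h$ is Gibbs in $\Lambda$ for $\mathcal A$, and $|h-h_0|\le C$ on $\partial\Lambda$;
\item $k$ is Gibbs in $B_R$ for $\mathcal B$, and $|h-k|\le C$ on $B_R$.
\end{itemize}
Then every Gibbs measure of $\mathcal A$ can be coupled with a Gibbs measure of $\mathcal B$ so that the difference has oscillation at most $4C$.
\end{lemma}
\begin{proof}
Let $\tilde h$ be sampled from a Gibbs measure of $\mathcal A$, normalized at a site outside $\Lambda$. Condition on its values outside $\Lambda$, and let $h_0$ be a height function with the same values on $\partial\Lambda$. By Lemma \ref{lem:mono} we can couple $\tilde h$ with the pair $(h,k)$ so that $|\tilde h-h|\le C$ in $\Lambda$. Then $|\tilde h-k|\le2C$ on $B_{R/2}$ for large $R$. Take a weak limit point of $(\tilde h,k)$ as $R\to\infty$.
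\end{proof}

\begin{lemma}\label{lem:moves}
Elementary transformations and $R$-matrix transformations produce equivalent models, with constants that depend only on the graph.
\end{lemma}
\begin{proof}
For elementary transformations this is standard \cite{Propp}. They act on matchings by local random maps, which preserve the Gibbs property and leave the heights of the faces not involved unchanged.

For the $R$-matrix transformation we verify the hypothesis of Lemma \ref{lem:criterion}; the situation is symmetric in the two models. The chain of hexagons lifts to parallel strips. Call a vertex \emph{outer} if it is not on a rung. A matching $M$ pairs the outer vertices, either by an edge of $M$ or by a path of length three across a strip whose middle edge is a rung. Let $U$ consist of the outer vertices in $B_{R'}$ and their partners, where $R'$ is much larger than $R$. Let $H$ be the subgraph induced by $U$ and by all rungs adjacent to $U$. The edges of $M$ at $U$, together with the unused rungs, form a perfect matching $M_H$ of $H$.

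Fix the edges of a matching of $H$ that do not meet a rung. This determines the black and white vertices of $U$ that must be matched into each strip. By the Lindstr\"om--Gessel--Viennot lemma, the total weight of the completions in a strip is the corresponding minor of $AB=A'B'$. So the dimer measures on $H$ for the two weights can be coupled to agree off the strips. Their heights then agree except on the hexagons, where they differ by at most one.

Measure these heights relative to $M_H$ and add the height function $h_0$ of $M$. For a constant $c$, the graph $H$ is contained in $B_{R'+c}$, and $(H,M_H)$ agrees with $(G,M)$ in $B_{R'-c}$. Hence, for $c$ large enough, both functions are Gibbs in the set $\Lambda$ of faces in $B_{R'-2c}$. On $\partial\Lambda$ they are within a constant of $h_0$, because these faces are at bounded distance from the outer face of $H$.
\end{proof}

\section{The interlacing dual}\label{sec:dual}

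\begin{definition}
A \emph{network} is a periodic planar bipartite graph with a periodic orientation and positive weights such that:
\begin{itemize}
\item Each black vertex has at least one incoming edge and exactly one outgoing edge, of weight $1$.
\item Each white vertex has one incoming edge $e_0$ and two outgoing edges, $e_1$ on the left and $e_2$ on the right. Their weights satisfy $p_1+p_2=1$.
\item Some function $\tau$ on the vertices, the sum of a linear and a periodic function, increases strictly along every edge.
\end{itemize}
\end{definition}

We take the outgoing edges of the black vertices as reference matching. Height functions are then the functions that increase by $0$ or $1$ from the left to the right of each oriented edge. At a white vertex, let $b_i$ be the black end of $e_i$. Let $f_L,f_R$ be the faces to the left and right of $e_0$, and $f_N$ the face between $e_1$ and $e_2$.

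\begin{definition}
The \emph{dual model} is the height model whose sites are the black vertices. Its height functions $k$ satisfy $k(b_1)\le k(b_0)\le k(b_2)\le k(b_1)+1$ at each white vertex, and its weight is
\begin{align}\label{eq:dualweight}
\prod_{w\text{ white}}p_1^{\,k(b_2)-k(b_0)}\,p_2^{\,k(b_0)-k(b_1)}.
\end{align}
\end{definition}

We write $k(e)$ for the value of $k$ at the black end of an edge $e$.

\begin{lemma}\label{lem:faces}
Each face is bounded by two directed paths from a white source to a black sink. If $e$ lies on its left side and $e'$ on its right side, then $k(e')-k(e)\in\{0,1\}$ follows from the constraints at the white vertices of that face. Moreover, for any positive function $\chi$ on the faces, the dual model does not change if $p_1,p_2$ in \eqref{eq:dualweight} are replaced by
\begin{align}\label{eq:dualgauge}
p_1\,\chi(f_N)/\chi(f_R),\qquad p_2\,\chi(f_N)/\chi(f_L).
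\end{align}
\end{lemma}
\begin{proof}
A vertex $v$ has $\deg v-2$ corners at which both edges point in or both point out. By Euler's formula on the torus, there are on average two such corners per face. Each face has at least two, at the extrema of $\tau$. So it has exactly two, which is the first claim.

The left side of a face $f$ passes white vertices from $e_0$ to $e_2$, so $k$ is nondecreasing along it. Likewise $k$ is nonincreasing along the right side. The two values agree at the sink and differ by at most one at the source. This gives the second claim.

Finally, the exponent of $\chi(f)$ in the modified weight is the gap $k(b_2)-k(b_1)$ at the source, minus the total increase on the left side, minus the total decrease on the right side. This is zero.
\end{proof}

Let $W$ be a set of vertices that contains all predecessors of its elements. The edges leaving $W$ form a \emph{cut}. By Lemma \ref{lem:faces}, a face that meets the cut has exactly one cut edge on each side. So the cut consists of sequences in which faces and edges alternate from left to right. These sequences do not close up, since a finite region would then contain a source or a sink of the network.

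A \emph{state} $x$ is an integer function on the faces of the cut, with increments $0$ or $1$ from left to right. A \emph{dual state} $y$ is such a function on the edges of the cut. They \emph{interlace} if $x(f)-y(e)\in\{0,1\}$ whenever $e$ lies on $f$. Let $\Gamma(x,y)$ be the indicator of interlacing. Every state interlaces with some dual state: give each edge the value of the face on its left. Every dual state interlaces with some state: give each face the value of the edge on its right.

Now add to $W$ a vertex $v$ all of whose predecessors are in $W$. We define kernels $T$ from old to new states and $T^*$ from old to new dual states. They vanish unless the values agree on the faces, respectively edges, common to both cuts. If $v$ is black, put $T=1$, and let $T^*$ be the indicator that all edges at $v$ have the same value. If $v$ is white, put
\begin{align}
T(x,x')=p_1^{\,x'(f_N)-x(f_L)}p_2^{\,x(f_R)-x'(f_N)},\qquad
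T^*(y,y')=p_1^{\,y'(e_2)-y(e_0)}p_2^{\,y(e_0)-y'(e_1)},
\end{align}
with $T^*=0$ if an exponent is negative.

\begin{lemma}\label{lem:intertwine}
For every old state $x$ and every new dual state $y'$,
\begin{align}\label{eq:intertwine}
\sum_{x'}T(x,x')\,\Gamma(x',y')=\sum_y\Gamma(x,y)\,T^*(y,y').
\end{align}
\end{lemma}
\begin{proof}
Both sides vanish unless $x$ and $y'$ interlace at all edges not incident to $v$, so assume that they do.

Let $v$ be black and let $j$ be the value of $y'$ on its outgoing edge. The left side is the indicator that $x\in\{j,j+1\}$ on the leftmost and the rightmost face at $v$. The right side is the indicator that this holds on all faces at $v$. They agree because $x$ is monotone.

Let $v$ be white. Normalize $x(f_L)=0$ and write $c=x(f_R)$, $a=y'(e_1)$, $b=y'(e_2)$. Interlacing at the two neighbouring cut edges and monotonicity of $y'$ give $a\ge-1$ and $b\le c$. Both sides vanish unless also $a\le0$ and $b\ge c-1$. With $i=x'(f_N)$ and $j=y(e_0)$, the two sides are then
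\begin{align}
\sum_{\max(0,b)\le i\le\min(c,a+1)}p_1^{\,i}p_2^{\,c-i}
\qquad\text{and}\qquad
\sum_{\max(a,c-1)\le j\le\min(b,0)}p_1^{\,b-j}p_2^{\,j-a}.
\end{align}
Each $j$ in this range does give a dual state, again by interlacing at the neighbouring edges. Six cases remain:
\[
\begin{array}{c|cccccc}
(c,a,b)&(0,-1,-1)&(0,-1,0)&(0,0,0)&(1,-1,0)&(1,0,0)&(1,0,1)\\\hline
\text{left side}&1&1&1&p_2&p_1+p_2&p_1\\
\text{right side}&1&p_1+p_2&1&p_2&1&p_1
\end{array}
\]
The rows agree since $p_1+p_2=1$.
\end{proof}

\begin{lemma}\label{lem:dual}
The dimer model on a network is equivalent to its dual model, with a constant that depends only on the graph.
\end{lemma}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:criterion} in both directions. Let $R'$ be much larger than $R$, and choose $\tau_0<\min_{B_{R'}}\tau$. Let $U$ be the set of vertices with $\tau>\tau_0$ from which a directed path, possibly trivial, leads into $B_{R'}$. It is finite, because the increments of $\tau$ are bounded away from zero. Starting from $\{\tau\le\tau_0\}$, add the vertices of $U$ in increasing order of $\tau$. This gives cuts $S_0,\dots,S_m$ and kernels $T_i,T_i^*$.

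Fix a state $x_0$ on $S_0$ and a dual state $y_m$ on $S_m$. For $0\le j\le m$, define a finitely supported measure on sequences $(x_0,\dots,x_j,y_j,\dots,y_m)$ by
\begin{align}
\Omega_j=\prod_{i\le j}T_i(x_{i-1},x_i)\cdot\Gamma(x_j,y_j)\cdot\prod_{i>j}T_i^*(y_{i-1},y_i).
\end{align}
By \eqref{eq:intertwine}, summing $\Omega_j$ over $x_j$ gives the same result as summing $\Omega_{j-1}$ over $y_{j-1}$. In particular all $\Omega_j$ have the same mass. Suppose that it is positive, and normalize.

Sample $(x_0,\dots,x_m,y_m)$ from $\Omega_m$. For $j=m,\dots,1$, sample $y_{j-1}$ from $\Omega_{j-1}$ given its other variables. By induction the sequence obtained at each stage has law $\Omega_j$. So $(x_i)$ is distributed as under $\Omega_m$, $(y_i)$ is distributed as under $\Omega_0$, and $x_i$ interlaces with $y_i$ for all $i$.

The $x_i$ combine to a function $h$ on faces and the $y_i$ to a function $k$ on edges. By interlacing they differ by at most a constant on $B_R$. The product of the $T_i$ is the dimer weight. Hence $h$ is Gibbs in the set $\Lambda$ of faces that meet some cut but neither $S_0$ nor $S_m$. The product of the $T_i^*$ is the weight \eqref{eq:dualweight}. By Lemma \ref{lem:faces}, being a dual state imposes no further constraint across a face whose vertices all lie in $U$. Hence $k$ is Gibbs in the set $\Lambda^*$ of black vertices whose distance from the vertices outside $U$ exceeds a suitable constant.

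Given a dimer height function $h_0$, take $x_0=h_0|_{S_0}$ and any $y_m$ that interlaces with $h_0|_{S_m}$. The restrictions of $h_0$ give $\Omega_m$ positive mass. Every face of $\partial\Lambda$ meets $S_0$ or $S_m$. On $S_0$ we have $h=h_0$, and on $S_m$ both functions interlace with $y_m$. So $|h-h_0|\le1$ on $\partial\Lambda$.

Given a dual height function $k_0$, take $y_m=k_0|_{S_m}$ and any $x_0$ that interlaces with $k_0|_{S_0}$. Now $\Omega_0$ has positive mass, and $|k-k_0|\le1$ on $S_0\cup S_m$. Each site of $\partial\Lambda^*$ is joined to an edge of $S_0\cup S_m$ by a path of bounded length in $U$. So $k-k_0$ is bounded on $\partial\Lambda^*$.
\end{proof}

\section{Isospectral models}\label{sec:iso}

Let $G$ be minimal with trivalent white vertices, and fix $\Sigma$, the angles and an arc $J$ as in (F4). Orient the edges of $M_J$ from black to white and all other edges from white to black. The next lemma shows that each point of $J$ turns Fock's weights into a network, and that different weights can share a dual.

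\begin{lemma}\label{lem:fockdual}
For all $t\in\T$ and $\xi\in J$, the weights $\nu_t$ are gauge equivalent to those of a network whose dual model depends only on $t-\xi$.
\end{lemma}
\begin{proof}
Switching $M_J$ along a simple directed cycle of $G/\Z^2$ gives another matching. By (F4), there is thus a linear function that is positive on the homology classes of all directed cycles. By Farkas' lemma we can add a periodic function so that the sum increases along every edge. This is $\tau$.

Define $\varepsilon(\sum n_\alpha\alpha)=\prod|E(\alpha,\xi)|^{n_\alpha}$, and put
\begin{align}\label{eq:u}
u(b)=\frac{\theta(t-\xi+d(b))}{\varepsilon(d(b))},\qquad\chi(f)=\theta(t+d(f))\,\varepsilon(d(f)).
\end{align}
At a white vertex $w$ let $f_i$ be the face opposite to $e_i$, so that $(f_0,f_1,f_2)=(f_N,f_R,f_L)$. Label the angles so that $d(f_i)=d(w)+\alpha_i$ and $d(b_i)=d(w)+\alpha_j+\alpha_l$. By \eqref{eq:fock}, up to factors that do not depend on $i$,
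\begin{align}\label{eq:threeterms}
\nu_t(e_i)\,u(b_i)\ \propto\ a_i\,\chi(f_i)\ \propto\ c_i,\qquad a_i=|E(\alpha_j,\alpha_l)|\,\theta(t-\xi+d(b_i)),
\end{align}
where $c_i$ is given by \eqref{eq:fay} with $x=t+d(w)$.

Since $e_0\in M_J$, the point $\xi$ lies on the arc between $\alpha_1$ and $\alpha_2$ that avoids $\alpha_0$. Along this arc, the index of the number that is the sum in (F5) is constant. As $\xi\to\alpha_1$ only $c_1$ tends to zero, and as $\xi\to\alpha_2$ only $c_2$ does. Hence $c_0=c_1+c_2$, that is,
\begin{align}\label{eq:harmonic}
\nu_t(e_0)u(b_0)=\nu_t(e_1)u(b_1)+\nu_t(e_2)u(b_2).
\end{align}
Multiply the weights at each black vertex by $u$, and divide at each white vertex by the left side of \eqref{eq:harmonic}. The result is a network with
\begin{align}
p_1=\frac{a_1}{a_0}\,\frac{\chi(f_R)}{\chi(f_N)},\qquad p_2=\frac{a_2}{a_0}\,\frac{\chi(f_L)}{\chi(f_N)}.
\end{align}
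By \eqref{eq:dualgauge} its dual model is determined by the numbers $a_i$, and these depend only on $t-\xi$.
\end{proof}

\begin{lemma}\label{lem:torus}
The models $\nu_t$, $t\in\T$, are all equivalent, with a uniform constant.
\end{lemma}
\begin{proof}
Let $\xi,\eta\in J$. By Lemmas \ref{lem:dual} and \ref{lem:fockdual}, the models $\nu_t$ and $\nu_{t+\eta-\xi}$ are equivalent to one dual model, hence to each other.

The holomorphic differentials remain linearly independent on $J$. So there are $\xi_1,\dots,\xi_g\in J$ at which the map $(\eta_1,\dots,\eta_g)\mapsto\sum(\eta_i-\xi_i)$ has invertible differential. Sums of $g$ differences therefore cover a neighbourhood of zero in $\T$. As $\T$ is compact and connected, each of its points is a sum of a bounded number of differences.
\end{proof}

For the converse we need to recover the curve from the rate function of a single phase.

\begin{lemma}\label{lem:rate}
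If non-frozen phases of two models have the same rate function \eqref{eq:rate}, the models are isospectral.
\end{lemma}
\begin{proof}
Let $v_1,v_2,v_3$ span $\R^2$ and satisfy $\sum\lambda_iv_i=0$ with all $\lambda_i>0$. There is a small pyramid $\varphi$ over a triangle whose faces have the gradients $v_i$. Since $\int\nabla\varphi=0$, the areas under its faces are proportional to the $\lambda_i$. Hence
\begin{align}\label{eq:pyramid}
\sum\lambda_i\big(\sigma(s+v_i)-\sigma(s)\big)=\sum\lambda_i\big(\sigma'(s'+v_i)-\sigma'(s')\big).
\end{align}
Taking $v_2,v_3$ small shows that $N-s=N'-s'$. On this polygon let $V(v)$ be the difference of the two brackets at $v$. Fix one small triple, and subtract a linear function so that $V(v_1)=V(v_2)=0$. Then $V(v_3)=0$ by \eqref{eq:pyramid}. Every $v$ outside three rays forms an admissible triple with two of the $v_i$. By continuity $V$ vanishes on the interior of the polygon.

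By Legendre duality, the two Ronkin functions agree up to a translation and an affine function. So the two amoebas are translates of each other. The boundary of the amoeba of a Harnack curve is the image of real points \cite{KO}. After rescaling $z$ and $w$ by nonzero reals, the curves therefore share infinitely many points. Being irreducible, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iso}]
(i) Without changing the face weights, we can rescale so that the spectral curves agree up to the signs of $z$ and $w$. By (F1) and Lemma \ref{lem:moves}, we may assume that $G=G'$ and that the white vertices are trivalent. In each direction, the curve determines the weights of the zig-zag paths up to order. By (F2) and Lemma \ref{lem:moves}, we may assume that they agree path by path. The number of transformations used so far is bounded in terms of the graphs. By (F3) the two models are now $\nu_t$ and $\nu_{t'}$ for the same $\Sigma$ and the same angles, and Lemma \ref{lem:torus} gives \eqref{eq:bounded}.

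Since the equivalence holds in both directions, $N'=N-\nabla\kappa$. If $\mu$ is a non-frozen phase, average the coupling over translations and pass to a limit point. The bound \eqref{eq:bounded} persists. The second marginal becomes an invariant Gibbs measure with almost sure slope $s-\nabla\kappa$. By (F6) it is the phase of that slope.

(ii) By Lemma \ref{lem:rate}, after exchanging the models if necessary, there are $\varphi$ and numbers with
\begin{align}
I(\varphi)<a_-<a<a_+<I'(\varphi).
\end{align}
Say that a height function is \emph{$\epsilon$-close} in a square $x+[0,l]^2$, $x\in\Z^2$, if $\bar h(x+l\,\cdot)/l-\varphi$ has oscillation at most $\epsilon$. There are $\epsilon,\delta>0$ such that for all large $l$:
\begin{itemize}
\item For all boundary values, $h'$ is $3\epsilon$-close with probability at most $e^{-a_+l^2}$.
\item For all boundary values with $\osc\bar h\le\delta l$, $h$ is $\epsilon$-close with probability at least $e^{-a_-l^2}$.
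\end{itemize}
Indeed, if the first statement failed for every $\epsilon$, a diagonal sequence would have boundary values $o(l)$ and violate the upper bound in (F6). Once $\epsilon$ is fixed, the second follows in the same way from the lower bound.

Let $l=\lfloor\sqrt{2\log L/a}\rfloor$. Then $[0,L]^2$ contains a grid of $e^{(a+o(1))l^2}$ squares of side $l$. By a union bound, with probability tending to one $h'$ is $3\epsilon$-close in none of them. By the ergodic theorem and Markov's inequality, with probability tending to one at least half of the squares have $\osc\bar h\le\delta l$ on their boundary. Given the heights along the grid lines, the squares are independent. As $a>a_-$, with probability tending to one $h$ is $\epsilon$-close in one of them. In that square $\osc(\bar h-\bar h')\ge2\epsilon l$, whatever the coupling.
\end{proof}

\section{Polygons}\label{sec:poly}

Both M\"obius images and Fock's weights have the form
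\begin{align}\label{eq:DD}
\frac{\nu(e)}{D_fD_{f'}},\qquad f,f'\text{ the faces at }e,
\end{align}
where the $D_f$ are holomorphic functions of a parameter in $\C^q$. We first show that almost all poles cancel.

Let $H$ be a $2n$-gon with $F$ inner faces. Mark the inner faces $f_1,\dots,f_r$, and let $Z_j$ be the total weight \eqref{eq:DD} of the matchings with $h(f_i)=j_i$ for all $i$. For each boundary path $\gamma$ of $H$, let $D_\gamma$ be the function of its outer face. Put
\begin{align}\label{eq:Q}
\tilde Z_j=Z_j\prod_{f\text{ inner}}D_f^{\deg f/2}\prod_\gamma D_\gamma^{\lceil|\gamma|/2\rceil},\qquad Q_j=\tilde Z_j\Big/\prod_{f\text{ inner, unmarked}}D_f.
\end{align}

\begin{lemma}\label{lem:cancel}
The function $\tilde Z_j$ is a linear combination of products of $F+n-1$ factors $D_f$. Suppose that each $D_f$ vanishes to first order along its zero set, and that the zero sets of adjacent faces have no common component. Suppose also that for each inner face, the face weight $Y_f$ of \eqref{eq:DD} equals $-1$ on $\{D_f=0\}$. Then $Q_j$ is holomorphic.
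\end{lemma}
\begin{proof}
A matching has at most $\deg f/2$ edges on $f$ and at most $\lceil|\gamma|/2\rceil$ on $\gamma$. So no negative powers occur in $\tilde Z_j$. If $H$ has $V$ vertices and $E$ edges, the exponents in its definition add up to $E+n$, while a matching contributes $-V$. By Euler's formula $E+n-V=F+n-1$.

It suffices to show that $Q_j$ is holomorphic at a generic point of each component of the zero set of the denominator. Let $S$ be the set of unmarked inner faces whose $D_f$ vanishes there. No two of them are adjacent. For a matching $M$, let $S(M)$ be the set of $f\in S$ that carry $\deg f/2$ edges of $M$. The term of $M$ in $\tilde Z_j$ is divisible by $D_f$ for all $f\in S\setminus S(M)$.

The faces in $S(M)$ are vertex-disjoint, since the dimer at a common vertex would lie on both. So they can be flipped independently. These flips change neither $S(M)$ nor the marked heights. The terms in the orbit of $M$ add up to the term of $M$ times $\prod_{f\in S(M)}(1+Y_f^{\pm1})$, and each of these factors vanishes on the component. Thus $\tilde Z_j$ vanishes to order at least $|S|$.
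\end{proof}

To turn a bound on the degree into a coupling we use the following real-rootedness. It is closely related to the Harnack property, and the covering argument below is adapted from \cite{KOS}.

\begin{lemma}\label{lem:real}
For any positive weights on $H$ and any inner face $f$, all nonzero roots of $Z(\lambda)=\sum_M\nu(M)\lambda^{h(f)}$ are real and negative.
\end{lemma}
\begin{proof}
Twist a Kasteleyn matrix by $\lambda^{\pm1}$ along a dual path from $f$ to the outer face. Its determinant is $Z(\lambda)$ up to a sign and a power of $\lambda$. The $m$-fold cyclic cover of $H$, branched at these two faces, is planar and has a perfect matching. The lifted signs become Kasteleyn signs after a twist by $(-1)^{m+1}$ along one lift of the path. By Fourier decomposition, the partition function of the cover is $\prod|Z(\lambda)|$ over the solutions of $(-\lambda)^m=-1$. So these are not roots.

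Changing the weights along the path rescales $\lambda$. Hence no root lies on a ray $\arg(-\lambda)=\pi(2j+1)/m$. These rays are dense, so each root keeps its argument as the weights vary continuously. It is therefore enough to prove the claim for one choice of weights.

Take $\nu=e^{\beta a}$, where $a$ gives different sums to different matchings. Let $m_j$ be the largest sum among matchings with $h(f)=j$. Each cycle in the superposition of two matchings contributes $0$ or $\pm1$ to the difference of their heights at $f$. Exchanging the matchings along one cycle shows that the possible values $j$ form an interval. It also turns the optimal matchings for $j-1$ and $j+1$ into two different matchings with value $j$. So $m_{j-1}+m_{j+1}<2m_j$. For large $\beta$, each term of $Z$ therefore dominates the sum of the others at some negative $\lambda$. These points are ordered and the signs alternate, which accounts for all roots.
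\end{proof}

\begin{lemma}\label{lem:shift}
Let $Z(s,\lambda)$ be a polynomial in $\lambda$ of fixed degree with only real roots, whose coefficients are positive and real analytic in $s\in[0,1]$. Suppose that for each real $\lambda$, the function $Z(\cdot,\lambda)$ vanishes identically or has at most $d$ zeros with multiplicity. Then the laws with generating functions proportional to $Z(0,\cdot)$ and $Z(1,\cdot)$ can be coupled within distance $d$. Their variances differ by at most $d/2$.
\end{lemma}
\begin{proof}
By Rellich's lemma the roots can be labelled as analytic functions $\lambda_i(s)$. Fix $\lambda$ that is not a root for $s=0,1$. Each root that ends on the other side of $\lambda$ contributes a zero to $\prod_i(\lambda-\lambda_i(s))$. So the numbers of roots below $\lambda$ at $s=0$ and $s=1$ differ by at most $d$.

Each of the two laws is that of a sum of independent Bernoulli variables with parameters $1/(1-\lambda_i)$. In increasing order, the $i$-th parameter of either law is at most the $(i+d)$-th of the other. So each sum is stochastically dominated by the other plus $d$, and we take the quantile coupling. The variance is the sum of $p(1-p)$ over the parameters. Integration by parts bounds the difference by $d\int_0^1|1-2p|\,dp=d/2$.
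\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mob}]
Let $D_f=|\zeta-c_f|^2-r_f^2$ be the power of $\zeta$ with respect to the circle of $f$. If two circles meet at $a$ and $b$ under the angle $\vartheta$, then
\begin{align}
|c_f-c_{f'}|=\frac{2r_fr_{f'}\sin\vartheta}{|a-b|}.
\end{align}
Up to a similarity the transformation is $z\mapsto1/(z-\zeta)$. It preserves $\sin\vartheta$, divides $r_f$ by $D_f$, and divides $|a-b|$ by $|a-\zeta||b-\zeta|$. So the new weights are gauge equivalent to \eqref{eq:DD}.

Treat $\zeta$ and $\bar\zeta$ as independent variables. Each $D_f$ is irreducible, and adjacent faces have different $D_f$. To compute $Y_f$ on the circle of $f$, assume $c_f=0$. Let $v_1,v_2,\dots$ be the vertices of $f$. Let $c_i$ and $D_i$ belong to the neighbour across $v_iv_{i+1}$. For $|\zeta|=r_f$, the function $\zeta D_i$ is a quadratic polynomial in $\zeta$ with leading coefficient $-\bar c_i$, and it vanishes at $v_i$ and $v_{i+1}$. Hence
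\begin{align}
D_i=-\bar c_i\,(\zeta-v_i)(\zeta-v_{i+1})/\zeta.
\end{align}
Let $\rho$ be the alternating product of the $c_i$. It is negative because the pattern is Kasteleyn. In the alternating product of the $D_i$ all factors containing $\zeta$ cancel, and $\bar\rho$ remains. Thus $Y_f=|\rho|/\bar\rho=-1$ on the circle, and hence on the whole conic $D_f=0$.

By Lemma \ref{lem:cancel}, $Q_j$ is a polynomial. Its degree in each variable is at most $(F+n-1)-(F-r)=n+r-1$. This proves (i).

For (ii) mark only $f$. Parametrize one of the arcs as $\zeta=(as+b)/(cs+e)$ with $s\in[0,1]$. Then $|cs+e|^{2n}\sum_jQ_j\lambda^j$ is a polynomial of degree at most $2n$ in $s$. It is a positive multiple of the generating function of $h(f)$ under $\mathbb P_\zeta$. This remains true at $\zeta=\infty$, where all $|cs+e|^2D_f$ take the same positive value. Apply Lemmas \ref{lem:real} and \ref{lem:shift} with $d=2n$, and add over the $m$ arcs.
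\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fock}]
We may assume $g\ge1$. Take $D_f=\theta(t+d(f))$ with $t\in\C^g$. On the Jacobian, the theta divisor is reduced, irreducible and not invariant under any nonzero translation. The Abel map is injective, so adjacent faces have different divisors.

We check that $Y_f=-1$ on $\{D_f=0\}$. Inserting or contracting vertices of degree two does not change the face weights, so for this step we may assume the setting of Lemma \ref{lem:fockdual}. Equation \eqref{eq:harmonic} extends analytically to complex $t$. At a generic zero of $D_f$, the values $u(b)$ at the black vertices of $f$ are nonzero, because $\xi$ is not an angle. At each white vertex of $f$, the two terms of \eqref{eq:harmonic} that belong to edges of $f$ have poles, and these must cancel. So the ratio of the two terms tends to $-1$ at the source of $f$ and to $1$ at the other white vertices. The product of these ratios is $Y_f$.

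By Lemma \ref{lem:cancel} with $r=1$, the $Q_j$ are entire. The sum of $d(f)+d(f')$ over the edges of a matching equals the sum of $d$ over the vertices of $H$. So all terms of all $\tilde Z_j$ have the same quasi-periodicity, and the $Q_j$ are theta functions of order $n$ with a common characteristic. On any translate of the Abel image of $\Sigma$, a linear combination of them vanishes identically or has $ng$ zeros.

The Abel map from $A_1\times\dots\times A_g$ to a translate of $\T$ has degree one, by the normalization of the periods. It is therefore onto, and $t$ can be joined to $t'$ within $\T$ by translates of $g$ arcs, one from each oval. Apply Lemmas \ref{lem:real} and \ref{lem:shift} with $d=ng$ to each arc.
\end{proof}

\section{Miquel dynamics}\label{sec:miquel}

Consider a doubly periodic Kasteleyn circle pattern with the combinatorics of $\Z^2$. A step of Miquel dynamics performs urban renewal at every second face \cite{Aff,KLRR}. Following the matching through $T$ steps couples the initial and the final random surface, with an a priori bound of order $T$ on their distance.

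By (F1) the spectral curve is conserved, and the constant in Theorem \ref{th:iso} depends only on the graphs and the curve. So the bound can be taken independent of $T$: for every $T$, each Gibbs measure of the initial pattern can be coupled within the same distance $C$ to a Gibbs measure of the pattern at time $T$.

Conversely, suppose that two such patterns have the same periods and non-frozen phases at bounded distance. By Theorem \ref{th:iso} they have the same spectral curve. The integrals of motion of the star-ratios thus record exactly the random surface up to bounded error.

\section{Concluding remarks}\label{sec:conclusion}

Theorem \ref{th:iso} assumes minimal graphs, because we rely on (F1)--(F4). Lemma \ref{lem:dual} does not use minimality, and we expect the theorem to hold for all periodic graphs with a two-dimensional Newton polygon.

We couple entire surfaces only in infinite volume. The sweep in Lemma \ref{lem:dual} runs between two cuts, and it does not respect prescribed heights on the boundary of a general domain. In finite polygons we compare the law of one height at a time. We do not know whether Theorems \ref{th:mob} and \ref{th:fock} hold for all faces simultaneously under a single coupling, nor whether the linear dependence on $n$ is necessary.

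Finally, the constant in Theorem \ref{th:iso} depends on the curve through the number of steps in Lemma \ref{lem:torus}, whereas the constant in Theorem \ref{th:fock} does not. It would be interesting to know whether the first can also be chosen uniformly. This would carry the coupling over to zero temperature.

\end{document}
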